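\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dens}[theorem]{Densities and symbols}
\newtheorem{binary}[theorem]{The two binary operations}
\newtheorem{pois}[theorem]{Poisson polynomials}
\newtheorem{quadrel}[theorem]{Quadratic relations}
\newtheorem{depth}[theorem]{Depth}

\def\bbK{{\mathbb K}}
\def\wt{\operatorname{wt}}
\def\ev{\operatorname{ev}}
\def\pa{\partial}
\def\Poly{{\mathcal P}}
\def\Inv{{\mathcal V}}
\def\Fil{{\mathcal F}}

\title[Natural operations on densities]
{Natural operations on densities:\\
Poisson polynomials and the depth filtration}
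\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the systems of weights for which all invariant operators on
densities on the line, of order smaller than the number of their inputs,
are built from the product and the Poisson bracket.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
The classification of multilinear differential operators that commute with
changes of coordinates is an old problem, surveyed in~\cite{kirillov}. The
bilinear operators were found by Grozman~\cite{grozman}. On the line, the
generic number of $n$-linear operators goes back to Feigin and
Fuks~\cite{ff}, and the Lie algebra generated by generic vector fields was
studied by Kirillov, Kontsevich and Molev~\cite{kkm}.

Two densities on the line can be multiplied, and they have a Poisson bracket.
Iterating these two operations gives invariant operators with $n$ inputs of
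every order $k \leq n-1$. One would like to know whether there are any others
of these orders. Dotsenko, Mashurov and Sartayev~\cite{dms} recently proved
that every invariant operation from vector fields to vector fields is a Lie
polynomial. This is the case where all weights equal $-1$ and $k=n-1$. They
conjectured that, under suitable conditions on the weights, the two binary
operations generate all operators of order $k \leq n-1$ on densities of other
weights as well~\cite[Conjecture~2]{dms}. Their Conjecture~1 concerns the
weights at which the dimension keeps its generic value.

We answer the generation question by a necessary and sufficient condition.
Let $\alpha_1,\dots,\alpha_n$ be the weights, $n \geq 4$. We prove that
{\bf the product and the bracket generate all invariant operators of order
smaller than the number of inputs, on the given family and on each of its
subfamilies, if and only if}
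\begin{equation}
\label{cond}
\alpha_i \neq 0 \ \mbox{ for all } i, \quad \mbox{and} \quad
\sum_{i \in T}\alpha_i \neq 2-|T| \ \mbox{ whenever } |T| \geq 4 .
\end{equation}
Under~(\ref{cond}) the dimensions of these spaces of operators are the generic
ones. We formulate~(\ref{cond}) independently of the conditions on the
parameters in~\cite{dms}, and we do not compare the two lists. Since
(\ref{cond}) is also necessary, a condition that passes to subfamilies gives
the conclusion of~\cite[Conjecture~2]{dms} for $n\geq 4$ precisely when it
implies~(\ref{cond}). The proof does not use the theorem of~\cite{dms}, which
it recovers as a special case.

The paper is arranged as follows. Section~\ref{inv} translates the problem
into the language of polynomials. In section~\ref{aux} we show that any
invariant operator becomes a Poisson polynomial once it is multiplied by
enough auxiliary densities. Section~\ref{fil} contains the main step. We
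filter Poisson polynomials by the depth at which one input sits, and compare
this filtration with the order of differentiation in that input. The
comparison allows us to remove the auxiliary densities one by one. In
section~\ref{main} we prove the main theorem and its converse. We also show
there that the relations among Poisson polynomials are generated by those among
products of two Lie polynomials. The appendix recalls the generic dimension
count.

\smallskip
\noindent
{\bf Convention.}
We work over a field $\bbK$ of characteristic zero. All operators and all
elements of free Poisson algebras are multilinear in their inputs.

\section{Invariant operators}
\label{inv}

\begin{dens}
For $\alpha \in \bbK$, the module $F_\alpha$ of {\em densities of weight
$\alpha$\/} is $\bbK[x]$, on which a polynomial vector field $\xi\pa_x$ acts by
$f \mapsto \xi f' + \alpha \xi' f$. A {\em family of inputs\/} is a finite set
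$S$ with a weight $\alpha_i$ attached to each $i \in S$. We choose variables
$y_i$, $i \in S$, and for $T \subset S$ we put
\[
\alpha_T := \sum_{i \in T}\alpha_i, \qquad y_T := \sum_{i \in T} y_i, \qquad
\lambda_T := \alpha_T + |T| - 1 .
\]

A map $\bigotimes_{i \in S} F_{\alpha_i} \to F_\beta$ that commutes with
$\pa_x$ and $x\pa_x$ is a differential operator with constant coefficients. It
is given by its {\em symbol\/}, a homogeneous polynomial in the variables $y_i$
of degree $k = \beta - \alpha_S$, in which $y_i$ stands for differentiation of
the $i$th input. We call $k$ the {\em order\/} and $\beta$ the {\em weight\/} of
the operator. It commutes with all vector fields if and only if its symbol is
killed by
\begin{equation}
\label{Em}
E_m := \sum_{i \in S}\big(y_i\,\pa_i^{m+1} + (m+1)\alpha_i\,\pa_i^m\big),
\qquad m \geq 1,
\end{equation}
where $\pa_i := \pa/\pa y_i$. Indeed, $E_m$ is the transpose of the action of
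$x^{m+1}\pa_x$ on the Taylor expansions of the inputs at $0$. We denote by
$\Inv_k(S)$ the space of these {\em invariant\/} symbols of order $k$.

For $T \subset S$, the space $\Inv_k(T)$ consists of the elements of
$\Inv_k(S)$ that involve only the variables $y_i$, $i \in T$. In terms of
operators, the inclusion $\Inv_k(T) \subset \Inv_k(S)$ is multiplication by the
remaining inputs.
\end{dens}

\begin{lemma}
\label{lead}
Let $S = S' \sqcup S''$. Suppose that $P \in \Inv_k(S)$ has total degree at
most $d$ in the variables $y_i$, $i \in S'$. Then the coefficient in $P$ of
every monomial of degree $d$ in these variables belongs to $\Inv_{k-d}(S'')$.
\end{lemma}

\begin{proof}
The summands of~(\ref{Em}) with $i \in S'$ lower the total degree in these
variables by $m$, and the other summands preserve it. Take the part of degree
$d$ in the equation $E_mP=0$.
\end{proof}

\begin{binary}
The product of $f \in F_a$ and $g \in F_b$ is $fg \in F_{a+b}$. Their bracket is
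\[
[f,g] := a f g' - b f' g \in F_{a+b+1}.
\]
Both operations are invariant. They satisfy the axioms of a Poisson algebra,
since they are the product and the canonical bracket of the functions
$f(x)p^{-a}$ and $g(x)p^{-b}$ of two variables. If $P$ and $Q$ are invariant
symbols of weights $a$ and $b$ on disjoint families $S$ and $T$, then their
product is the polynomial $PQ$, and
\begin{equation}
\label{br}
[P,Q] = (a\,y_T - b\,y_S)\,PQ = \big(a\,y_{S \cup T} - (a+b)\,y_S\big)\,PQ .
\end{equation}
\end{binary}

\begin{pois}
Let $\Pi_r(S)$ be the subspace of the free Poisson algebra on $S$ spanned by
the multilinear products of $r$ Lie monomials. Thus $\Pi_r(S)$ is the direct
sum, over the partitions of $S$ into $r$ blocks, of the tensor products of the
multilinear parts of the free Lie algebras on the blocks. Evaluation on
densities gives a map
\[
\ev : \Pi_r(S) \to \Inv_k(S), \quad u \mapsto \bar u, \qquad k = |S| - r .
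\]
Its image $\Poly_k(S)$ is the space of {\em Poisson polynomials\/} of order
$k$. By the Leibniz rule, it is the span of all iterated compositions of the two
binary operations which contain $k$ brackets. The elements of
$\Poly_{|S|-1}(S)$ are the {\em Lie polynomials\/}.

A Lie element $u \in \Pi_1(T)$ has weight $\wt(u) = \lambda_T$. If this weight
is non-zero, we write $D_u := \wt(u)^{-1}[u,-]$. For disjoint $T'$ and $T''$
one has
\begin{equation}
\label{add}
\lambda_{T' \cup T''} = \lambda_{T'} + \lambda_{T''} + 1 .
\end{equation}
\end{pois}

\begin{definition}
\label{adm}
A family $S$ is {\em $k$-admissible\/} if $\alpha_i \neq 0$ for all $i \in S$,
and $\lambda_T \neq 1$ for all $T \subset S$ with $4 \leq |T| \leq k+1$.
\end{definition}

Subfamilies of a $k$-admissible family are $k$-admissible, and a
$k$-admissible family is $k'$-admissible for all $k' \leq k$.
Condition~(\ref{cond}) says that the family is $(n-1)$-admissible. Subsets with
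at most three elements are exempt from Definition~\ref{adm} because of the
following lemma.

\begin{lemma}
\label{small}
If $S$ consists of two or three inputs of non-zero weights, then every element
of $\Inv_{|S|-1}(S)$ is a Lie polynomial.
\end{lemma}

\begin{proof}
The symbol $c_1y_1 + c_2y_2$ is invariant if and only if
$\alpha_1c_1 + \alpha_2c_2 = 0$, that is, if and only if it is a multiple of
the bracket.

The symbol $\sum_i p_iy_i^2 + \sum_{i<j}q_{ij}y_iy_j$ on three inputs is
invariant if and only if
\[
\sum_i\alpha_ip_i = 0 \quad \mbox{and} \quad
(1+2\alpha_i)\,p_i + \sum_{j \neq i}\alpha_jq_{ij} = 0 \ \mbox{ for } i=1,2,3,
\]
where $q_{ji} := q_{ij}$. As a linear system in the unknowns $q_{ij}$, the last
three equations have determinant $\pm 2\alpha_1\alpha_2\alpha_3 \neq 0$. An
invariant symbol is therefore determined by the vector $(p_1,p_2,p_3)$, which
lies in a plane. For $[[f_1,f_2],f_3]$ and $[[f_2,f_3],f_1]$ these vectors are
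$\alpha_3(\alpha_2,-\alpha_1,0)$ and $\alpha_1(0,\alpha_3,-\alpha_2)$, and they
are linearly independent.
\end{proof}

\section{Auxiliary inputs}
\label{aux}

A nowhere vanishing density of non-zero weight is constant in a suitable
coordinate. In that coordinate, the bracket with it is a multiple of the
derivative. The next proposition is a multilinear form of this classical
observation.

\begin{proposition}
\label{stab}
Let $S$ be any family of inputs, and let $E$ consist of $k \geq 1$ further
inputs of the same weight $t \neq 0$. Then
$\Inv_k(S) \subset \Poly_k(S \sqcup E)$.
\end{proposition}

\begin{proof}
Consider a monomial $y^a = \prod_{i \in S}y_i^{a_i}$ of degree $k$, and choose
a linear order on $E$. Cut $E$ into consecutive blocks of sizes $a_i$. Apply to
the $i$th input the operators $D_e$, with $e$ running over the $i$th block, and
multiply the results together. Let $M_a \in \Poly_k(S \sqcup E)$ be the average
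of these Poisson polynomials over all linear orders on $E$. By~(\ref{br}), the
part of $M_a$ of degree $k$ in the variables $y_i$, $i \in S$, equals $y^a$.

Now let $R = \sum_a c_ay^a \in \Inv_k(S)$. The difference $R - \sum_a c_aM_a$
is invariant and symmetric in the inputs from $E$. Its total degree $d$ in the
variables $y_i$, $i \in S$, is smaller than $k$. If the difference were
non-zero, Lemma~\ref{lead} would give a non-zero symmetric element of
$\Inv_{k-d}(E)$. This is excluded by Lemma~\ref{sym} below.
\end{proof}

\begin{lemma}
\label{sym}
On inputs of the same weight $t \neq 0$, there is no non-zero symmetric
invariant operator of positive order.
\end{lemma}

\begin{proof}
Evaluate such an operator on $(e,\dots,e)$. The result is a non-zero polynomial
$\Delta$ in $e,e',e'',\dots$. Let $e^{(m)}$ be the highest derivative that
occurs in it, so $m \geq 1$. The vector field $x^{m+1}\pa_x$ sends $e$ to
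$x^{m+1}e' + t(m+1)x^me$. At $x=0$, the derivatives of this density of order
less than $m$ vanish, and its $m$th derivative equals $t\,(m+1)!\,e(0)$.
Invariance at $x=0$ therefore gives
$t\,(m+1)!\,e \cdot \pa\Delta/\pa e^{(m)} = 0$, which contradicts the choice
of~$m$.
\end{proof}

\section{The depth filtration}
\label{fil}

\begin{quadrel}
A {\em quadratic relation\/} on a family $U$ is an element of the kernel of
$\ev$ on $\Pi_2(U)$. For example, if $u,v,w$ are Lie elements on disjoint
families, then~(\ref{br}) shows that the Pl\"ucker expression
\begin{equation}
\label{plu}
\wt(w)\,[u,v]\,w + \wt(u)\,[v,w]\,u + \wt(v)\,[w,u]\,v
\end{equation}
is a quadratic relation. For $r \geq 2$, let $J_r(S) \subset \Pi_r(S)$ be the
span of the products $\rho\,z_1 \cdots z_{r-2}$, where $\rho$ is a quadratic
relation and the $z_l$ are Lie monomials. It is contained in the kernel of
$\ev$, and for $r=2$ it equals the kernel.
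\end{quadrel}

We are going to prove the following two statements by simultaneous induction
on~$k$.
\begin{itemize}
\item[$G(k)$:]
$\Inv_k(S) = \Poly_k(S)$ for every $k$-admissible $S$ with $|S| > k$.
\item[$Q(k)$:]
The kernel of $\ev$ on $\Pi_r(S)$ equals $J_r(S)$ for every $k$-admissible $S$
with $r := |S| - k \geq 2$.
\end{itemize}

\begin{depth}
Let $X = S \sqcup \{e\}$ and $r := |X| - k \geq 2$. Up to sign, every monomial
in $\Pi_r(X)$ has the form
\begin{equation}
\label{mon}
[u_j,[\dots,[u_1,e]\dots]]\ w_1 \cdots w_{r-1},
\end{equation}
where the $u$'s and the $w$'s are Lie monomials on the blocks of a partition
of $S$. We call $j$ the {\em depth\/} of the monomial. Let
$\Fil_i \subset \Pi_r(X)/J_r(X)$ be the span of the classes of the monomials of
depth at most $i$. Then $\Fil_k$ is the whole quotient, and $\Fil_0$ is the
image of $e \cdot \Pi_{r-1}(S)$.

By~(\ref{br}), the symbol of~(\ref{mon}) has degree at most $j$ in $y_e$, and
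the coefficient of $y_e^j$ in it equals
\begin{equation}
\label{top}
\wt(u_1)\cdots\wt(u_j)\cdot
\bar u_1 \cdots \bar u_j\,\bar w_1 \cdots \bar w_{r-1}.
\end{equation}
In particular, the coefficient of $y_e^i$ defines a linear map
\[
c_i : \Fil_i/\Fil_{i-1} \to \Poly_{k-i}(S).
\]
\end{depth}

\begin{proposition}
\label{key}
Let $k \geq 1$, and assume $G(k')$ and $Q(k')$ for all $k' < k$. If $X$ is
$k$-admissible, then $c_i$ is injective for $1 \leq i \leq k$.
\end{proposition}

\begin{proof}
Put $m := i + r - 1 \geq 2$, so that $|S| - m = k-i$. We will construct a
surjection
\[
\theta : \Pi_m(S) \to \Fil_i/\Fil_{i-1}
\]
such that $c_i\theta = \ev$, and show that $\theta$ vanishes on $J_m(S)$. By
$Q(k-i)$, the space $J_m(S)$ is the kernel of $\ev$, so the proposition will
follow.

We use repeatedly the following fact.
\begin{itemize}
\item[$(*)$]
In a partition of $S$ into $m$ blocks, at most one block $T$ has
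$\lambda_T = 0$. Such a block has at least two elements.
\end{itemize}
The second assertion holds because $\alpha_a \neq 0$ for all $a\in S$. If $T'$
and $T''$ were two such blocks, their union $T$ would have $|T| \geq 4$, and
$\lambda_T = 1$ by~(\ref{add}). Moreover $|T| - 2 \leq |S| - m \leq k-1$. This
contradicts $k$-admissibility.

\smallskip
{\em The construction of $\theta$.\/}
Let $z_1,\dots,z_m$ be Lie elements on the blocks of a partition of $S$. Since
$m > i$, by~$(*)$ we may number them so that $z_1,\dots,z_i$ have non-zero
weights. We put
\[
\theta(z_1\cdots z_m) := \mbox{the class of }
(D_{z_i}\cdots D_{z_1}e)\,z_{i+1}\cdots z_m .
\]
This class does not depend on the numbering. By the Jacobi identity, the
commutator of $[u,-]$ and $[v,-]$ is $[[u,v],-]$. Reordering $z_1,\dots,z_i$
thus changes the expression only by terms of smaller depth. Next,
by~(\ref{plu}), if $g$ is a Lie element and $u,v$ have non-zero weights, then
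\[
(D_ug)\,v - (D_vg)\,u - \frac{\wt(g)}{\wt(u)\wt(v)}\,g\,[u,v]
\]
is a quadratic relation. Taking $g = D_{z_{i-1}}\cdots D_{z_1}e$, we see that
$z_i$ may be exchanged with any of $z_{i+1},\dots,z_m$ that has non-zero
weight. These two moves connect all the allowed numberings. Hence $\theta$ is
a well-defined linear map, and $c_i\theta = \ev$ by~(\ref{top}).

To see that $\theta$ is surjective, take a monomial~(\ref{mon}) with $j=i$. If
all the $u$'s have non-zero weights, its class lies in the image of $\theta$.
Otherwise we may reorder them, modulo $\Fil_{i-1}$, so that $\wt(u_i)=0$. Then
$\wt(w_1) \neq 0$ by~$(*)$. Put $g := [u_{i-1},[\dots,[u_1,e]\dots]]$.
By~(\ref{plu}), the element
\[
\wt(w_1)\,[u_i,g]\,w_1 - \wt(g)\,g\,[u_i,w_1]
\]
is a quadratic relation. The class of our monomial therefore lies in
$\Fil_{i-1}$.

\smallskip
{\em The vanishing of $\theta$ on $J_m(S)$.\/}
Consider $\rho\,z_1\cdots z_{m-2}$, where the $z_l$ are Lie monomials and
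\[
\rho = \sum_a u_av_a, \qquad \sum_a \bar u_a\bar v_a = 0,
\]
is a quadratic relation on $U \subset S$. Here $u_a$ and $v_a$ are Lie elements
on complementary subsets $U_a$ and $U \setminus U_a$. Let $N$ be the number of
the $z_l$ that have non-zero weight, and number these first. By~$(*)$ we have
$N \geq m-3 = i+r-4 \geq i-2$. There are thus three cases.

\smallskip
{\em Case 1: $N \geq i$.\/}
The class $\theta(\rho\,z_1\cdots z_{m-2})$ is represented by
$(D_{z_i}\cdots D_{z_1}e)\,\rho\,z_{i+1}\cdots z_{m-2}$, which belongs to
$J_r(X)$.

\smallskip
{\em Case 2: $N = i-1$.\/}
Put $g := D_{z_{i-1}}\cdots D_{z_1}e$. By~$(*)$ we may assume that
$\wt(u_a) \neq 0$ for each $a$. The class in question is represented by
$Y z_i\cdots z_{m-2}$, where $Y := \sum_a (D_{u_a}g)\,v_a$. Since
$\sum_a\bar u_a\bar v_a = 0$, formula~(\ref{br}) gives
\begin{equation}
\label{R}
\bar Y = -\wt(g)\,\bar g\,R, \qquad
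R := \sum_a \wt(u_a)^{-1}\,y_{U_a}\,\bar u_a\bar v_a .
\end{equation}

We claim that $R$ is a Lie polynomial on $U$. We have
$\wt(u_a) + \wt(v_a) = \lambda_U - 1$ for all $a$. The second expression
in~(\ref{br}) therefore yields
\[
\sum_a \wt(u_a)^{-1}[\bar u_a,\bar v_a]
= y_U\sum_a\bar u_a\bar v_a - (\lambda_U-1)\,R = -(\lambda_U - 1)\,R .
\]
Since $|U| - 2 \leq k-i$, we have $|U| \leq k+1$. If $|U| \geq 4$, then
$\lambda_U \neq 1$, and the claim follows. If $|U| \leq 3$, apply~(\ref{R})
with $g$ replaced by a new input of weight $1$. This shows that $R$ is
invariant, and the claim follows from Lemma~\ref{small}.

Write $R = \bar L$ with $L \in \Pi_1(U)$. Then $Y + \wt(g)\,gL$ is a quadratic
relation. The element $g\,L\,z_i\cdots z_{m-2}$ has depth $i-1$, so our class
is zero.

\smallskip
{\em Case 3: $N = i-2$.\/}
Now $r = 2$, $i \geq 2$, and $z := z_{i-1}$ is a Lie monomial of weight zero on
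a subset $Z\subset S$. By~$(*)$, all the $u_a$ and $v_a$ have non-zero weights,
and $|Z| \geq 2$. Put $g := D_{z_{i-2}}\cdots D_{z_1}e$. The class in question
is represented by $Yz$, where now
\[
Y := \sum_a D_{u_a}D_{v_a}g .
\]
As $r=2$, the space $J_r(X)$ is the whole kernel of $\ev$. It is thus enough to
express the symbol $\bar Y\bar z$ through monomials of depth less than $i$.

The product $\rho z$ has order $|U| + |Z| - 3 \leq k-i \leq k-2$. Hence
$4 \leq |U \cup Z| \leq k+1$, and
\begin{equation}
\label{lamU}
\lambda_U = \lambda_{U \cup Z} - 1 \neq 0
\end{equation}
by~(\ref{add}) and admissibility.

Treat $g$ for a moment as a single input, with variable $y_g$. Then $\bar Y$ is
an invariant symbol of order $|U|$ and of degree at most $2$ in $y_g$. The
coefficient of $y_g^2$ is $\sum_a\bar u_a\bar v_a = 0$. By Lemma~\ref{lead},
the coefficient of $y_g$ belongs to $\Inv_{|U|-1}(U)$. Since $|U|-1 < k$, the
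inductive assumption shows that this coefficient equals $\bar L$ for some
$L \in \Pi_1(U)$. By~(\ref{lamU}) the operator $D_L$ is defined. The symbol of
$Y - D_Lg$ does not involve $y_g$, so it is an element
$R_0 \in \Inv_{|U|}(U)$. Substituting the original $g$ back, we obtain
\begin{equation}
\label{Yz}
\bar Y\bar z = \ev\big((D_Lg)\,z\big) + \bar g\cdot(R_0\bar z).
\end{equation}

The first term on the right has depth $i-1$. For the second, write
$z = [z',z'']$ and put $a' := \wt(z')$, $a'' := \wt(z'')$. The sum of the
weights of $z'$, $z''$ and $R_0$ is $\lambda_{U\cup Z}-1 = \lambda_U$. Two
applications of the second expression in~(\ref{br}) give
\[
a''\,[\bar z',\bar z''R_0] - a'\,[\bar z'',\bar z'R_0]
= \lambda_U\,\bar z R_0 .
\]
Each of $\bar z'R_0$ and $\bar z''R_0$ is an invariant symbol whose order is
one less than the number of its inputs. This order is at most
$|U| + |Z| - 2 < k$, so both are Lie polynomials by the inductive assumption.
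By~(\ref{lamU}), $R_0\bar z$ is then a Lie polynomial too. The second term
of~(\ref{Yz}) thus comes from monomials of depth $i-2$, and the proof is
complete.
\end{proof}

\section{Operators of small order}
\label{main}

We can now prove our main result.

\begin{theorem}
\label{thm}
Let $S$ be a $k$-admissible family of $n > k$ inputs.
\begin{enumerate}
\item
Every invariant operator of order $k$ on $S$ is a Poisson polynomial, that is,
$\Inv_k(S) = \Poly_k(S)$.
\item
If $r := n-k \geq 2$, then every linear relation among the products of $r$ Lie
monomials on $S$ is a sum of quadratic relations multiplied by Lie monomials.
\end{enumerate}
\end{theorem}

\begin{proof}
We have to prove $G(k)$ and $Q(k)$. Both are clear for $k=0$, when all the
spaces involved are one-dimensional. Let $k \geq 1$, and assume both statements
in smaller orders. Applying Proposition~\ref{key} for $i = k,k-1,\dots,1$, we
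obtain the following.
\begin{itemize}
\item[$(**)$]
Let $X = S' \sqcup \{e\}$ be $k$-admissible with $r = |X| - k \geq 2$. If the
symbol of an element of $\Pi_r(X)$ does not involve $y_e$, then this element
lies in $e\cdot\Pi_{r-1}(S') + J_r(X)$.
\end{itemize}

We prove $Q(k)$ by induction on $r$. For $r=2$ it holds by definition. Let
$r \geq 3$, and choose $e \in S$. By~$(**)$, an element of the kernel of $\ev$
is congruent modulo $J_r(S)$ to $e\sigma$ for some
$\sigma \in \Pi_{r-1}(S\setminus\{e\})$. Then $\bar\sigma = 0$, so
$\sigma \in J_{r-1}(S\setminus\{e\})$ by induction. Hence
$e\sigma \in J_r(S)$.

To prove $G(k)$, take $R \in \Inv_k(S)$. Add inputs $e_1,\dots,e_k$ of the same
weight $t$, and put $S_l := S \sqcup \{e_1,\dots,e_l\}$. Only finitely many
values of $t$ prevent $S_k$ from being $k$-admissible, and we choose $t$
different from all of them. By Proposition~\ref{stab}, $R \in \Poly_k(S_k)$.

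Suppose that $R \in \Poly_k(S_l)$ for some $l \geq 1$. We have
$|S_l| - k \geq 2$, and $R$ does not involve the variable of $e_l$. So~$(**)$
shows that $R \in \Poly_k(S_{l-1})$. After $k$ such steps we arrive at
$R \in \Poly_k(S)$.
\end{proof}

Let $I(n,k)$ be the number of permutations of $n$ letters with $k$ inversions:
\[
\sum_k I(n,k)\,q^k = \prod_{l=1}^n (1+q+\cdots+q^{l-1}).
\]
Proposition~\ref{gen} of the appendix states that, for arbitrary weights and
$k \leq n=|S|$,
\begin{equation}
\label{sand}
\dim\Poly_k(S) \leq I(n,k) \leq \dim\Inv_k(S).
\end{equation}
Together with Theorem~\ref{thm}, this gives:

\begin{corollary}
If $S$ is a $k$-admissible family of $n>k$ inputs, then $\dim\Inv_k(S)$ has its
generic value $I(n,k)$.
\end{corollary}

Neither requirement of Definition~\ref{adm} can be dropped.

\begin{proposition}
\label{conv}
Let $|S| = n \geq 4$. If $\lambda_S = 1$, or if $\alpha_i = 0$ for some
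$i \in S$, then $\Poly_{n-1}(S) \neq \Inv_{n-1}(S)$.
\end{proposition}

\begin{proof}
Since $n \geq 4$, we have $\binom{n-1}{2} \geq n-1$, and so $I(n-1,n-1) > 0$.

Let $\lambda_S = 1$. In a Lie monomial $[u,v]$ on $S$, the weights of $u$ and
$v$ add up to zero. By~(\ref{br}) its symbol is $\wt(u)\,y_S\,\bar u\bar v$.
Hence $\Poly_{n-1}(S) \subset y_S\cdot\Poly_{n-2}(S)$. By~(\ref{sand}),
\[
\dim\Poly_{n-1}(S) \leq I(n,n-2) < I(n,n-2) + I(n-1,n-1) = I(n,n-1)
\leq \dim\Inv_{n-1}(S).
\]

Let $\alpha_i = 0$. The bracket of any operator with the $i$th input is then
divisible by $y_i$, and so is every Lie polynomial on $S$. But $\Inv_{n-1}(S)$
contains $\Inv_{n-1}(S\setminus\{i\})$. This subspace is non-zero
by~(\ref{sand}), and its elements do not involve~$y_i$.
\end{proof}

We arrive at the criterion announced in the introduction.

\begin{theorem}
\label{iff}
For a family $S$ of at least four inputs, the following are equivalent.
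\begin{enumerate}
\item
For every $T \subset S$ and every $k < |T|$, all invariant operators of order
$k$ on $T$ are linear combinations of iterated products and brackets.
\item
All the weights are non-zero, and $\alpha_T \neq 2 - |T|$ for every
$T \subset S$ with $|T| \geq 4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition~(2) makes every subfamily $k$-admissible for all $k$, so it
implies~(1) by Theorem~\ref{thm}. If~(2) fails, then some subfamily with at
least four elements satisfies the assumption of Proposition~\ref{conv}, and~(1)
fails.
\end{proof}

\begin{example}
For vector fields, all the weights equal $-1$, and $\lambda_T = -1$ for all
non-empty $T$. The case $k = n-1$ of Theorem~\ref{thm} is then the theorem
of~\cite{dms}. More generally, over $\mathbb C$, condition~(2) holds if all the
weights have positive real parts. It also holds if all of them have real parts
at most~$-1$.

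If all $n\geq 4$ weights equal $\alpha$, the exceptional values in
Theorem~\ref{iff} are exactly
\[
\alpha = 0 \quad \mbox{and} \quad \alpha = -1 + 2/s, \ \ 4 \leq s \leq n .
\]
\end{example}

\begin{remark}
An invariant operator of order $k$ with $n \leq k$ inputs, such as the
Wronskian of three densities of the same weight, has too few inputs to be a
Poisson polynomial. Theorem~\ref{thm} shows that this is the only obstacle.
After multiplication by $k+1-n$ further inputs, the operator becomes a Lie
polynomial, provided that the enlarged family is $k$-admissible. No smaller
number of inputs can work, since $\Poly_k(T)=0$ for $|T| \leq k$.
\end{remark}

\begin{remark}
Theorem~\ref{iff} concerns a family together with its subfamilies. We have not
decided whether $\Inv_k(S)=\Poly_k(S)$ can hold for an individual pair $(S,k)$
that is not admissible, outside the cases of Proposition~\ref{conv}.
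\end{remark}

\appendix
\section{The generic dimension}

The generic count below goes back to Feigin and Fuks~\cite{ff}. We include a
proof in the range that we need.

\begin{proposition}
\label{gen}
Let $|S| = n$ and $k \leq n$. For Zariski generic weights,
$\dim\Inv_k(S) = I(n,k)$. For all weights, the inequalities~(\ref{sand}) hold.
\end{proposition}

\begin{proof}
The space $\Inv_l(S)$ is the kernel, and $\Poly_l(S)$ is the image, of a matrix
whose entries are polynomials in the weights. Let $d_l$ be the smallest value
of $\dim\Inv_l(S)$. It is attained on a dense open set of weights. The largest
value of $\dim\Poly_l(S)$ is also attained on a dense open set, so it is at
most $d_l$. It remains to show that $d_k = I(n,k)$.

Put $\alpha_i = 1/s$ for all $i$. The operators $sE_m$ are polynomial in $s$,
and at $s=0$ they become $(m+1)\sum_i\pa_i^m$. The common kernel of the latter
is dual to the quotient of the polynomial ring by the symmetric polynomials of
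positive degree. Its part of degree $l$ has dimension
$I(n,l)$~\cite{chevalley}. By semicontinuity, $d_l \leq I(n,l)$ for all $l$.

Now choose weights that are generic in all degrees up to $k$. Let
$M := \bigotimes_{i}F_{\alpha_i} = \bbK[x_1,\dots,x_n]$, and let $L$ be the Lie
algebra spanned by the vector fields $x^{m+1}\pa_x$, $m \geq 1$. The space
$\Inv_l(S)$ is dual to the part of degree $l$ of $M/LM$. A graded complement to
$LM$ generates $M$ as an $L$-module. By the Poincar\'e--Birkhoff--Witt theorem,
\[
\dim M_k \leq \sum_{l \leq k} p(k-l)\,d_l,
\]
where $p$ is the partition function. On the other hand,
\[
\frac{1}{(1-q)^n} = \prod_{m=1}^n\frac{1}{1-q^m}\cdot\sum_l I(n,l)\,q^l ,
\]
so $\dim M_k = \sum_{l \leq k}p(k-l)\,I(n,l)$ for $k \leq n$. Since
$d_l \leq I(n,l)$ for every $l$, all these inequalities must be equalities.
\end{proof}

\begin{thebibliography}{9}

\bibitem{chevalley}
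C.~Chevalley, {\em Invariants of finite groups generated by reflections},
Amer. J. Math. {\bf 77} (1955), 778--782.

\bibitem{dms}
V.~Dotsenko, F.~Mashurov and B.~Sartayev, {\em Invariant operations on vector
fields on the line are Lie polynomials}, arXiv:2611.11900 (2026).

\bibitem{ff}
B.~L.~Feigin and D.~B.~Fuks, {\em Homology of the Lie algebra of vector fields
on the line}, Funct. Anal. Appl. {\bf 14} (1980), 201--212.

\bibitem{grozman}
P.~Ya.~Grozman, {\em Classification of bilinear invariant operators on tensor
fields}, Funct. Anal. Appl. {\bf 14} (1980), 127--128.

\bibitem{kirillov}
A.~A.~Kirillov, {\em Invariant operators on geometric quantities}, Itogi Nauki
i Tekhniki, Sovrem. Probl. Mat. {\bf 16} (1980), 3--29.

\bibitem{kkm}
A.~A.~Kirillov, M.~L.~Kontsevich and A.~I.~Molev, {\em Algebras of
intermediate growth}, Selecta Math. Soviet. {\bf 9} (1990), 137--153.

\end{thebibliography}

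\end{document}
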